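\documentclass[nofootinbib,aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{{\cal H}}
\newcommand{\cD}{{\cal D}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Landau damping of gravitational waves in an expanding universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, with controlled errors, the attenuation of short gravitational waves by collisionless and weakly collisional matter in an expanding universe. Landau damping has been estimated to remove a fraction $\sim (H/\omega)^2$ of the energy of a wave of frequency $\omega$ in a Hubble time $1/H$. We show that the collisionless exchange at this order is reversible. The first cumulative effect is of third order, and only massless particles contribute to it. Radiation of energy density $\rho_r$ changes the wave action at the fractional rate $32\pi^3G^2\rho_r(\rho+P)/\omega^3$, where $\rho$ and $P$ are the total energy density and pressure. This rate holds for any spatial curvature, is a gain when $\rho+P>0$, and vanishes in de Sitter space. For a spatially flat universe we obtain the complete third order law for a mixture of species of arbitrary masses and finite collision times. We also show that massive collisionless particles produce no Landau damping at any order in $H/\omega$. For thermal tails and an analytic expansion history their effect is bounded by $\exp[-c(\omega/H)^{1/3}]$.
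\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves from merging compact objects cross a sizeable part of the visible universe, and their amplitudes are used to measure distances. One therefore needs to know what the intervening matter does to them. Hawking found that a fluid of shear viscosity $\eta$ absorbs the energy of a wave at the rate $16\pi G\eta$ \cite{Hawking}. Cosmic matter, however, collides too rarely to act as a fluid at the observed frequencies. Baym, Patil, and Pethick \cite{BPP} used the Boltzmann equation to cover all collision times. They showed that collisions remove at most a fraction $\sim H/\omega$ of a wave of frequency $\omega$ in a Hubble time $1/H$. Absorption in Coulomb collisions has since been calculated \cite{FW2}, and the response function of Ref.~\cite{BPP} has been evaluated in closed form for massless particles \cite{SG}.

The situation without collisions is less settled. In flat spacetime no particle that couples to the wave can stay in phase with it. Early studies that included the expansion likewise found no Landau damping \cite{Asseo,GK}. On the other hand, free-streaming neutrinos do damp primordial waves as they enter the horizon \cite{Weinberg,DR,LW}. Reference~\cite{BPP} interpreted this effect as Landau damping made possible by the expansion, and argued that it persists far inside the horizon. Collisionless radiation of energy density $\rho_r$ would then absorb energy at the rate
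\begin{equation}
 \Gamma\simeq\frac{32\pi G\rho_r}{3}\,\frac{H}{\omega^2}.
 \label{old}
\end{equation}
Flauger and Weinberg found no such damping by nonrelativistic matter at leading WKB order \cite{FW1}. Ota found that the imaginary part of the frequency of a gapped collective mode of radiation mainly reflects the expansion \cite{Ota}. Landau damping on an expanding background has also been studied rigorously for the Vlasov--Poisson system \cite{FU}. To our knowledge, the cumulative effect of collisionless matter on a short gravitational wave has not been determined.

In this paper we calculate that effect, together with the effect of collisions, as an expansion in $1/\omega$ with a bounded remainder. The expansion history is arbitrary, and we do not assume that the particles are a small part of the energy density. We set up the equations in Sec.~\ref{boltz} and derive the necessary short wavelength estimates in Sec.~\ref{short}. The responses of radiation and of massive particles are calculated in Secs.~\ref{rad} and \ref{mass}.

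The resulting attenuation law is given in Sec.~\ref{law}. Without collisions, the terms of the order of Eq.~(\ref{old}) form a total time derivative, and can be absorbed into the wave action $J$. What remains is
\begin{equation}
 \frac{d\ln J}{dt}=\frac{32\pi^3G^2\rho_r(\rho+P)}{\omega^3}+O\!\left(\frac{\ln\omega}{\omega^4}\right),
 \label{new}
\end{equation}
where $\rho$ and $P$ are the total energy density and pressure of the universe. This is smaller than Eq.~(\ref{old}) by a factor of order $H/\omega$, and for ordinary matter it is an amplification. In Sec.~\ref{all} we show that the Landau damping by massive particles lies beyond all orders in $1/\omega$, and we bound it.

\section{Boltzmann equation and wave action \label{boltz}}

We use conformal time $u$, with $dt=a\,du$, and set the speed of light to unity. A prime on a function denotes its derivative, and $\cH=a'/a=aH$. Consider first a spatially flat universe,
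\begin{equation}
 ds^2=a^2\left[-du^2+(\delta_{ij}+h_{ij})dx^idx^j\right],
\end{equation}
with a transverse traceless wave $h_{ij}=e_{ij}h(u)e^{i\vec q\cdot\vec x}$ of frequency $\omega=q/a$. The wave obeys
\begin{equation}
 h''+2\cH h'+q^2h=\sigma,\qquad \sigma=-\frac{16\pi G}{a^2}\sum_sR_s .
 \label{wave}
\end{equation}
Here $-R_s/a^4$ is the amplitude of the anisotropic stress of species $s$. All other constituents of the universe are perfect fluids. We omit the label $s$ when discussing a single species.

A species has mass $m$, $g$ internal states, a collision time $\tau(u)$, and an isotropic distribution $f(p)$ of comoving momentum, which we take to be independent of time. Write the deviation from local equilibrium as $(e_{ij}p_ip_j/2p)(df/dp)Y$. In the collision time approximation the Boltzmann equation gives \cite{BPP,FW1}
\begin{equation}
 R=\int d\mu\,vY,\qquad \cD Y\equiv Y'+(iq\zeta v+\nu)Y=h',
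 \label{Y}
\end{equation}
where $\zeta=\hat q\cdot\hat p$, $v=p/\sqrt{p^2+m^2a^2}$, $\nu=a/\tau\ge0$, and
\begin{equation}
 d\mu=-\frac{g\,d^3p}{(2\pi)^3}\,\frac{(1-\zeta^2)^2}{8}\,p^2\frac{df}{dp}.
 \label{mu}
\end{equation}
For a massive species we assume that $\int dp\,p(1+p)^k|df/dp|$ is finite for every $k$. For a massless species we need only that $\int d|\mu|$ be finite.

We follow the wave over an interval $0\le u\le U$ on which $a>0$ and $\nu$ are smooth. As in Refs.~\cite{Weinberg,BPP}, we start with $Y=0$. This initial condition includes the wave emitted by an impulsive source at $u=0$.

For a massless species of energy density $\rho_s\propto a^{-4}$, the solution of Eq.~(\ref{Y}) is
\begin{equation}
 R=4\rho_sa^4\,e^{-\ell}\,K*F,\qquad F=e^{\ell}h',\qquad \ell(u)=\int_0^u\nu\,du' .
 \label{RK}
\end{equation}
Here $(K*F)(u)=\int_0^uK(u-u')F(u')\,du'$, and $K(y)=j_2(qy)/(qy)^2$ is Weinberg's kernel.

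When all the kinetic species are massless we also allow a spatial curvature $\kappa$, with $U<\pi/\sqrt\kappa$ if $\kappa>0$. We label the transverse traceless harmonics by $\nabla^2Q_{ij}=-(q^2-3\kappa)Q_{ij}$, so that $q^2$ in Eq.~(\ref{wave}) becomes $q^2-\kappa$. Equation~(\ref{RK}) remains valid, with \cite{HSWZ}
\begin{equation}
 K(y)=\frac{(S^{-1}\partial_y)^2\Phi}{(q^2-\kappa)(q^2-4\kappa)},\qquad
 \Phi(y)=\frac{\sin qy}{qS(y)},\qquad S(y)=\frac{\sin\sqrt\kappa\,y}{\sqrt\kappa}.
 \label{K}
\end{equation}
To see this, note that the line of sight integral makes $K$ the quadrupole part of $Q_{ij}\hat y^i\hat y^j$ on a sphere of radius $y$. The vector $S\hat y$ obeys $\nabla_i(S\hat y^j)=S'\delta_i^j$, from which it follows that $\nabla^2+q^2-\kappa$ annihilates $S^2Q_{ij}\hat y^i\hat y^j$. The regular quadrupole solution of this scalar equation is $S^2(S^{-1}\partial_y)^2\Phi$, and the normalization is fixed by $K(0)=1/15$.

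We measure damping by the wave action
\begin{equation}
 N=a^2w,\qquad w=-\Im(h^*h').
\end{equation}
For a travelling wave, $N\simeq qa^2|h|^2$ is proportional to the comoving number of gravitons. The wave equation gives, exactly,
\begin{equation}
 N'=16\pi G\sum_s\Im(h^*R_s).
 \label{Nprime}
\end{equation}
Thus expansion alone leaves $N$ constant, while a viscous fluid gives Hawking's result, $d\ln N/dt=-16\pi G\eta$.

Since $\mu$ is even in $\zeta$, the equation for $h$ is real, and $N$ is $a^2$ times the Wronskian of two real solutions. The ratio of its values at two times is therefore independent of which two independent solutions are used. We choose $\psi=ah$ to have $\psi(0)=1$ and $\psi'(0)=-iq$.

\section{Short wavelengths \label{short}}

We now let $q$ become large, holding $a$, $\nu$, $f$, $m$, and $U$ fixed. Constants $C$ and symbols $O(\cdot)$ are uniform in $q$ and $u$. Where we restrict to $u\ge u_1>0$, they may also depend on $u_1$. Transients will be measured by
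\begin{equation}
 \lambda(u)=\frac1{1+qu}.
\end{equation}
Note that $1/q=O(\lambda)$ always, and that $\lambda=O(1/q)$ for $u\ge u_1$.

The basic tool is phase mixing. Let $y=\int_{u'}^uv\,du''$. Let $\varphi(p,\zeta,u,u')$ and its first three $\zeta$ derivatives be bounded by a power of $1+p$, or by a constant if $m=0$. Then
\begin{equation}
 \int d\mu\,\varphi\,e^{-iq\zeta y}=O\big(\lambda^3(u-u')\big).
 \label{mix}
\end{equation}
Indeed, three integrations by parts in $\zeta$ give a factor $(1+qy)^{-3}$, since $\mu$ has double zeros at $\zeta=\pm1$. This factor is at most $v_{\min}^{-3}\lambda^3$, where $v_{\min}$ is the smallest value of $v$ on $[0,U]$ at the given $p$. The $p$ integral converges by assumption. If $\varphi$ contains an additional factor $1/(1-\zeta^2)$, the same argument gives $\lambda^2$ in place of $\lambda^3$.

It follows that $R=\int_0^uk(u,u')h'(u')\,du'$, with
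\begin{equation}
 \partial_u^jk=O\big(q^j\lambda^3(u-u')\big).
 \label{kbound}
\end{equation}
This bound also holds with curvature. The numerator of $K$ in Eq.~(\ref{K}) is a sum of the functions $q^{2l}j_l(qy)/(qy)^l$, $l=0,1,2$, with smooth coefficients independent of $q$, and every derivative of $j_l(x)/x^l$ is $O((1+x)^{-l-1})$.

Equation~(\ref{kbound}) implies $|\sigma(u)|\le Cq^{-1}\sup_{[0,u]}|h'|$. The wave equation can be written as
\begin{equation}
 \psi''+q^2\psi=(a''/a+\kappa)\psi+a\sigma .
\end{equation}
Inverting the left side and applying Gronwall's inequality to $\sup_{[0,u]}(|\psi|+|\psi'|/q)$ shows that this quantity is bounded. Hence $\psi=e^{-iqu}+O(1/q)$ and $\psi'=-iqe^{-iqu}+O(1)$.

Differentiating $R$ a total of $j$ times gives $\int\partial_u^jk\,h'\,du'$, plus endpoint terms of the form $O(q^i)h^{(l)}$ with $i+l\le j$. Alternating this formula with the wave equation, we obtain
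\begin{equation}
 h^{(j)}=\frac{(-iq)^j}{a}e^{-iqu}+O(q^{j-1})\quad(j\le5),\qquad
 \sigma^{(j)}=O(q^j)\quad(j\le3).
 \label{lead}
\end{equation}
In particular $N=q+O(1)$.

We next show that, apart from transients, the stress oscillates with the wave. For $\kappa=0$, put $z=\zeta v$, $\alpha_0=1/(1-z^2)$, and $Y_0=\alpha_0(h+izh'/q)$. Then
\begin{equation}
 r\equiv\cD Y_0-h'=\frac{iz\alpha_0}{q}(\sigma-2\cH h')+(\alpha_0'+\nu\alpha_0)h
 +\frac iq\left[(z\alpha_0)'+\nu z\alpha_0\right]h' .
\end{equation}
Each term is a coefficient allowed in Eq.~(\ref{mix}) times a function of $u$ whose $j$th derivative is $O(q^j)$. For $m=0$ the coefficients contain one factor $1/(1-\zeta^2)$.

We solve $\cD(Y-Y_0)=-r$ and apply Eq.~(\ref{mix}). The initial value contributes $O(\lambda^2)$ to $\int d\mu\,v(Y-Y_0)$, and the source contributes $O(1/q)$. Each time derivative either multiplies the integrand by $O(q)$ or produces a term containing $r$, and so costs at most a factor $q$. The part of $Y_0$ that is odd in $\zeta$ integrates to zero. Therefore
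\begin{equation}
 \sigma=-Vh+\tilde\sigma,\qquad \tilde\sigma^{(j)}=O(q^j\lambda)\quad(j\le3),
 \label{V}
\end{equation}
where $V(u)=16\pi Ga^{-2}\sum_s\int d\mu\,v\alpha_0$ is real, smooth, and independent of $q$.

Define $M=\partial_u^2+q^2-\kappa$, so that the wave equation reads $Mh=\sigma-2\cH h'$. Equations~(\ref{lead}) and (\ref{V}) give
\begin{equation}
 M\sigma=O(q^2\lambda),\qquad (M\sigma)'=O(q^3\lambda).
 \label{Msigma}
\end{equation}
For radiation with $\kappa\ne0$ we derive Eq.~(\ref{Msigma}) directly. From Eq.~(\ref{lead}),
\begin{equation}
 MF=2e^\ell(\nu-\cH)h''+O(q),\qquad (MF)'=2e^\ell(\nu-\cH)h'''+O(q^2).
 \label{MF}
\end{equation}
Thus $M(K*F)=K*MF+K'(u)F(0)+K(u)F'(0)$ is $O(q+q^2\lambda^3)$, and its derivative is $O(q^2+q^3\lambda^3)$. Commuting $M$ with the smooth factor $a^{-2}e^{-\ell}$ in $\sigma$ adds terms of order $q$ and $q^2$, respectively. This proves Eq.~(\ref{Msigma}) in all cases.

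\section{Response of radiation \label{rad}}

The resonant part of the response can be isolated exactly by means of the operator
\begin{equation}
 L=M^2+4\kappa\partial^2=\partial^4+2(q^2+\kappa)\partial^2+(q^2-\kappa)^2 .
\end{equation}
Let $\Phi_1=\Phi'/S$ and $\Phi_2=\Phi_1'/S$. From Eq.~(\ref{K}) one finds
\begin{equation}
 M\Phi=-2S'\Phi_1,\qquad M\Phi_1=3\kappa\Phi_1-4S'\Phi_2 .
\end{equation}
Hence $M^2\Phi=(8S'^2+4\kappa S^2)\Phi_2-4\kappa S'\Phi_1$. Adding $4\kappa\Phi''=4\kappa(S'\Phi_1+S^2\Phi_2)$ and using $S'^2+\kappa S^2=1$, we obtain $L\Phi=8\Phi_2$.

The kernel $K$ is thus proportional to $L\Phi$, and we can move $L$ onto $F$ by integrating by parts. Since $\Phi$ is even, with $\Phi(0)=1$ and $\Phi''(0)=-(q^2-\kappa)/3$, the result is
\begin{equation}
 8(q^2-\kappa)(q^2-4\kappa)\,K*F=-F'''-\frac{5q^2+7\kappa}{3}F'+\Theta+\Phi*LF .
 \label{split}
\end{equation}
The first two terms are local in time. The third is a wake left by the initial conditions,
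\begin{equation}
 \Theta=\left[(M\Phi)'+4\kappa\Phi'\right]F(0)+\left[M\Phi+4\kappa\Phi\right]F'(0)
 +\Phi'\,(MF)(0)+\Phi\,(MF)'(0),
\end{equation}
with $\Phi$ and its derivatives evaluated at $u$. The last term is the only one that involves the intervening history of the wave.

To evaluate $LF$ we introduce
\begin{equation}
 \Delta=\cH^2-\cH'+\kappa=4\pi Ga^2(\rho+P),
\end{equation}
where the second form follows from the Friedmann equations. Applying $M$ to $Mh=\sigma-2\cH h'$ gives the exact relation
\begin{equation}
 Lh=4\Delta h''+2\Delta'h'+M\sigma-2\cH\sigma' .
 \label{Lh}
\end{equation}
By Eqs.~(\ref{lead}) and (\ref{Msigma}), $Lh=-4q^2\Delta h+O(q^2\lambda)$ and $Lh'=-4q^2\Delta h'+O(q^3\lambda)$. The Leibniz rule gives
\begin{equation}
 e^{-\ell}LF=Lh'+4\nu(Mh)''+(\nu'+\nu^2)(6h'''+2q^2h')+O(q^2),
\end{equation}
in which $(Mh)''=2q^2\cH h'+O(q^2)$. Therefore
\begin{equation}
 LF=4iq^3\,\frac{e^\ell\Lambda}{a}\,e^{-iqu}+O(q^3\lambda),\qquad
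 \Lambda\equiv\Delta+\nu'+\nu^2-2\cH\nu .
 \label{LF}
\end{equation}

We now find the contribution of each part of Eq.~(\ref{split}) to Eq.~(\ref{Nprime}), for $u\ge u_1$. For the local terms we need
\begin{equation}
 \Im(h^*h'')=-w',\qquad \Im(h^*h''')=q^2w+O(q),\qquad \Im(h^*h'''')=2q^2w'+O(q).
\end{equation}
The first relation is exact, and together with $Mh=O(q)$ it shows that $w'=O(q)$. The second follows from $(Mh)'=-2\cH h''+O(q)$. The third follows from $\Im(h^*Lh)=O(q)$. Expanding the derivatives of $F=e^\ell h'$, we find
\begin{equation}
 -e^{-\ell}\Im\left[h^*\left(F'''+\frac{5q^2+7\kappa}{3}F'\right)\right]
 =-\frac{q^2}{3}(w'+4\nu w)+O(q).
 \label{local}
\end{equation}

For the wake we use $M\Phi=2(1/S)'\cos qu+O(1/q)$ and $(M\Phi)'=-2q(1/S)'\sin qu+O(1)$. With Eqs.~(\ref{lead}) and (\ref{MF}) these give
\begin{equation}
 \Theta=-\frac{2q^2}{a(0)}\left[\left(\frac1S\right)'+\frac{\nu(0)-\cH(0)}{S}\right]e^{-iqu}+O(q).
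\end{equation}
The leading term is a real multiple of $e^{-iqu}$, so it is in phase with the wave, and
\begin{equation}
 \Im(h^*\Theta)=O(q).
 \label{wake}
\end{equation}

For the last term, note that $\Phi=O(\lambda)$ and $\lambda*\lambda=O(q^{-2}\ln q)$. Equation~(\ref{LF}) then gives
\begin{equation}
 \Phi*LF=4iq^2e^{-iqu}\int_0^u\frac{dy}{S(y)}\left(\tfrac12\sin2qy+i\sin^2qy\right)
 \left(\frac{e^\ell\Lambda}{a}\right)_{u-y}+O(q\ln q).
\end{equation}
The $\sin^2qy$ integral is $O(\ln q)$, and its contribution is in phase with the wave up to a relative error $O(1/q)$. The other is a Dirichlet integral, equal to $\pi/4$ times the value of $e^\ell\Lambda/a$ at $u$, with an error $O(1/q)$. Hence
\begin{equation}
 e^{-\ell}\Im\left[h^*(\Phi*LF)\right]=\frac{\pi q^2\Lambda}{a^2}+O(q\ln q).
 \label{res}
\end{equation}

Combining Eqs.~(\ref{local}), (\ref{wake}), and (\ref{res}), we have for a massless species
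\begin{equation}
 \Im(h^*R)=-\frac{\rho_sa^4}{6q^2}(w'+4\nu w)+\frac{\pi\rho_sa^2\Lambda}{2q^2}+O(q^{-3}\ln q).
 \label{Imrad}
\end{equation}

\section{Response of massive particles \label{mass}}

For a massive species, with $\kappa=0$, the factor $1/(1-z^2)$ is bounded by $C(1+p^2)$. We can therefore improve the local solution $Y_0$ of Sec.~\ref{short}. Let
\begin{equation}
 Y_1=\alpha h+\beta h',\qquad \alpha=\sum_{j=0}^2\frac{\alpha_j}{q^j},\qquad \beta=\sum_{j=1}^3\frac{\beta_j}{q^j}.
\end{equation}
Eliminating $h''$ with Eqs.~(\ref{wave}) and (\ref{V}), we find
\begin{align}
 \cD Y_1-h'={}&\left[\alpha'+(iqz+\nu)\alpha-(q^2+V)\beta\right]h\nonumber\\
 &+\left[\alpha+\beta'+(iqz+\nu-2\cH)\beta-1\right]h'+\beta\tilde\sigma .
 \label{Y1}
\end{align}
We cancel the three leading powers of $q$ in each bracket. At step $j$ this fixes $iz\alpha_j-\beta_{j+1}$ and $\alpha_j+iz\beta_{j+1}$ in terms of earlier coefficients. The determinant is $1-z^2$, so all the coefficients are allowed in Eq.~(\ref{mix}). By induction, $\alpha_j$ and $\beta_j$ are real and even in $\zeta$ for even $j$, and imaginary and odd in $\zeta$ for odd $j$.

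The first step gives $\alpha_0$ as before, and $\beta_1=iz\alpha_0$. The second gives
\begin{equation}
 (1-z^2)\beta_2=\alpha_0'+\nu\alpha_0+z(z\alpha_0)'+(\nu-2\cH)z^2\alpha_0,
\end{equation}
which can be rearranged as
\begin{equation}
 v\beta_2=\nu v\frac{1+z^2}{(1-z^2)^2}+(\partial_u-2\cH)\frac{vz^2}{(1-z^2)^2}.
 \label{beta2}
\end{equation}

What remains on the right side of Eq.~(\ref{Y1}) is $O(\lambda/q)$. By Eq.~(\ref{mix}), for $u\ge u_1$,
\begin{equation}
 \int d\mu\,v(Y-Y_1)=O(\lambda^3)+O(q^{-1}\lambda^3*\lambda)=O(q^{-3}).
\end{equation}
The odd terms in $Y_1$ integrate to zero, and real multiples of $h$ do not contribute to $\Im(h^*R)$. Thus $\Im(h^*R)=-q^{-2}w\int d\mu\,v\beta_2+O(q^{-3})$.

Equation~(\ref{V}) also implies $w'=-2\cH w+O(\lambda)$, which turns the last term of Eq.~(\ref{beta2}) into a total derivative. We define the moments
\begin{equation}
 A=\frac1{a^4}\int d\mu\,\frac{v(1+z^2)}{(1-z^2)^2},\qquad
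 B=\frac2{a^4}\int d\mu\,\frac{vz^2}{(1-z^2)^2},
 \label{AB}
\end{equation}
and obtain
\begin{equation}
 \Im(h^*R)=-\frac1{q^2}\left[\tfrac12(a^4Bw)'+\nu a^4Aw\right]+O(q^{-3}).
 \label{Immass}
\end{equation}
For nonrelativistic particles $A$ is the pressure of the species, and $B$ is smaller by a factor of order $v^2$. For $m=0$ one has $A=2\rho_s/3$ and $B=\rho_s/3$, and Eq.~(\ref{Immass}) reproduces the first term of Eq.~(\ref{Imrad}). The term in $\Lambda$ has no counterpart for massive particles.

\section{Attenuation of short waves \label{law}}

We insert Eqs.~(\ref{Imrad}) and (\ref{Immass}) in Eq.~(\ref{Nprime}), and move the total derivatives to the left side by defining
\begin{equation}
 J=N\left(1+\frac{8\pi G}{\omega^2}\sum_sB_s\right).
 \label{J}
\end{equation}
This is the action of the wave together with that of the particles oscillating in it. Dividing by $J=q+O(1)$ and returning to the time $t$, we arrive at our main result,
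\begin{align}
 \frac{d\ln J}{dt}={}&-\frac{16\pi G}{\omega^2}\sum_s\frac{A_s}{\tau_s}\nonumber\\
 &+\frac{8\pi^2G}{\omega^3}\sum_{m_s=0}\rho_s
 \left[4\pi G(\rho+P)+\frac1{\tau_s^2}-\frac H{\tau_s}+\frac d{dt}\frac1{\tau_s}\right]
 +O\!\left(\frac{\ln\omega}{\omega^4}\right).
 \label{main}
\end{align}
It holds uniformly for $u_1\le u\le U$. It applies to any finite mixture of species in a spatially flat universe, and to massless species for any curvature.

The first term is the collisional damping for $\omega\tau\gg1$, and agrees with the nonrelativistic and ultrarelativistic limits in Ref.~\cite{BPP}. The flat spacetime response of that reference also checks the coefficient of the third order term. For radiation it gives the damping rate
\begin{equation}
 \frac{8\pi G\rho_r}{\omega^2\tau}\int_{-1}^1\frac{d\zeta}2\,\frac{(1-\zeta^2)^2}{(1-\zeta)^2+(\omega\tau)^{-2}}
 =\frac{8\pi G\rho_r}{\omega^2\tau}\left(\frac43-\frac\pi{\omega\tau}+\cdots\right),
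\end{equation}
in agreement with Eq.~(\ref{main}).

Without collisions, Eq.~(\ref{main}) reduces to Eq.~(\ref{new}), with $\rho_r$ the total density of the massless species. The only second order effect is then the factor in Eq.~(\ref{J}). This factor depends on the instantaneous state of the universe, so its effect does not accumulate.

The estimate (\ref{old}) belongs to this reversible exchange. In Ref.~\cite{BPP} it arises from the upper limit of an integral $\int^udu'\,e^{b(u-u')}$, with $b=\cH+iq(1-\zeta)$. That limit contributes $-1/b$, whereas $+1/b$ appears there. With the sign corrected, the energy flows from the particles to the wave. The particles carry an oscillation energy proportional to $|h|^2$, and they return it as the expansion reduces $|h|$.

The third order term is the true Landau effect, and its size is easily understood. A massless particle stays in phase with the wave for a Hubble time only if $1-\zeta\lesssim H/\omega$. Such particles occupy a fraction $\sim H/\omega$ of the solid angle, and the factor $(1-\zeta^2)^2$ in Eq.~(\ref{mu}) supplies two more powers of $H/\omega$.

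To understand the sign, take $\kappa=0$, for which $\Delta/a^2=a^{-1}(a^{-1})''$. An integration by parts in Eq.~(\ref{new}) gives
\begin{equation}
 \ln\frac{J(t_2)}{J(t_1)}=-8\pi^2G\int_{t_1}^{t_2}dt\,\frac{\rho_rH^2}{\omega^3}
 -8\pi^2G\left[\frac{\rho_rH}{\omega^3}\right]_{t_1}^{t_2}+O\!\left(\frac{\ln\omega}{\omega^4}\right).
\end{equation}
If $H$ vanishes at both ends, only the first term survives, and the wave is absorbed. Such a history requires $\rho+P<0$ at some stage. When $\rho+P>0$ throughout, the endpoint term outweighs the integral, and the wave gains action from the particles that it disturbed earlier. Hollowood and Shore found a similar combination of local gain and nonnegative total absorption for photons dressed by vacuum polarization in curved spacetime \cite{HS}.

As an example, consider a radiation dominated universe in which a fraction $f_r$ of the energy is free streaming. With $x=\omega/H$, Eqs.~(\ref{J}) and (\ref{main}) give, through third order,
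\begin{equation}
 \ln\frac{N_2}{N_1}=f_r\left(\frac1{x_1^2}-\frac1{x_2^2}\right)+2\pi f_r\left(\frac1{x_1^3}-\frac1{x_2^3}\right).
\end{equation}
Weak collisions overcome the third order gain once $1/\tau$ exceeds $3\pi^2G(\rho+P)/\omega$.

The absence of the effect in de Sitter space is not limited to short waves. When $\Delta=0$, Eq.~(\ref{Lh}) shows that a freely propagating wave obeys $Lh=0$ exactly. The last term of Eq.~(\ref{split}) then vanishes for collisionless test radiation, at every wavelength. This fits with the known conformal invariance of the response of radiation \cite{Rebhan}, since $L$ is the wave operator of conformal gravity for tensor modes.

\section{Landau damping by massive particles \label{all}}

Suppose now that $\kappa=0$ and that all kinetic species are massive and collisionless. We include the sum over species in $\int d\mu$, and use units in which $U=1$. We shall construct a very accurate local solution by iterating and stopping at the optimal order, a standard method in adiabatic theory \cite{Neishtadt,Berry}. The difficulty here is that the particle frequencies $q\zeta v$ come arbitrarily close to $q$ at large $p$. We therefore treat the momenta above $p_*=q^{1/3}$ separately.

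Consider the trial solution
\begin{equation}
 \hat h=\exp\left(-i\int_0^u\Omega\,du'\right),\qquad \hat Y=(1+\zeta\xi)\hat h,\qquad \Omega=q+\chi,
\end{equation}
with $\xi=0$ for $p>p_*$. Starting from $\chi_0=\xi_0=0$, we iterate
\begin{align}
 \chi_{j+1}&=-i\cH+\frac1{2q}\left[\frac{16\pi G}{a^2}\int d\mu\,v(1+\zeta\xi_j)-\chi_j^2-i\chi_j'-2i\cH\chi_j\right],\nonumber\\
 \xi_{j+1}&=\frac{v-(i\xi_j'+\chi_j\xi_j)/q}{1-\zeta v}\qquad(p\le p_*).
 \label{iter}
\end{align}
Every iterate depends only on $a$ and finitely many of its derivatives at the time $u$. If we stop at step $j$, the equations of motion hold up to residuals,
\begin{align}
 (a^2\hat h')'+q^2a^2\hat h+16\pi G\int d\mu\,v\hat Y&=r_1,\nonumber\\
 (\xi\hat h)'+iq\zeta v\,\xi\hat h+iqv\hat h&=r_2 .
 \label{resid}
\end{align}
Here $r_1=2qa^2(\chi_{j+1}-\chi_j)\hat h$. For $p\le p_*$, $r_2=iq(1-\zeta v)(\xi_{j+1}-\xi_j)\hat h$, while for $p>p_*$, $r_2=iqv\hat h$.

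We measure $(\chi,\xi)$ in the norm $\sup|\chi|+\sup|\xi|/(1+p^2)$, and write $d_j$ for the difference between iterates $j+1$ and $j$. Since $|1-\zeta v|^{-1}\le C(1+p^2)$, we have $\|d_0\|\le C_0$. As long as the iterates stay in the ball of radius $2C_0$, Eq.~(\ref{iter}) gives
\begin{equation}
 \|d_{j+1}\|\le C\,\frac{1+p_*^2}{q}\left(\|d_j\|+\|d_j'\|\right)
 \le C_1q^{-1/3}\left(\|d_j\|+\|d_j'\|\right).
 \label{contract}
\end{equation}
For smooth $a$, the same estimate applied to successive derivatives gives $\|d_j\|=O(q^{-j/3})$ for each fixed $j$. Moreover the weight of $|\mu|$ above $p_*$ falls faster than any power of $q$. By choosing $j$ large enough we can therefore arrange, for any given $n$, that
\begin{equation}
 |r_1|+\int d|\mu|\,|r_2|=O(\varepsilon),\qquad \varepsilon=q^{-n}.
 \label{eps}
\end{equation}

Suppose further that $a$ is analytic and that $\int d|\mu|\,e^{c_0p}$ is finite for some $c_0>0$, as it is for thermal distributions. Choose a complex neighborhood of $[0,U]$, of width $\delta_0$, on which $a$ and $\cH$ are bounded and $\Re a^2$ has a positive lower bound. There $|v|\le1$, and
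\begin{equation}
 1-\zeta^2v^2=\frac{p^2(1-\zeta^2)+m^2a^2}{p^2+m^2a^2}.
\end{equation}
The bound on $|1-\zeta v|^{-1}$, and hence Eq.~(\ref{contract}), thus holds in this neighborhood as well.

At each step we reduce the width by $\delta=4C_1q^{-1/3}$, which is less than one for large $q$. Cauchy's estimate bounds $\|d_j'\|$ in the smaller neighborhood by $\|d_j\|/\delta$ in the larger one. Each step therefore at least halves $\|d_j\|$, which also keeps the iterates in the ball. We can take $\lfloor\delta_0/2\delta\rfloor\propto q^{1/3}$ steps. The weight above $p_*$ is $O(e^{-c_0q^{1/3}})$, so Eq.~(\ref{eps}) now holds with
\begin{equation}
 \varepsilon=\exp(-cq^{1/3}),\qquad c>0.
 \label{stretched}
\end{equation}
In what follows we absorb fixed powers of $q$ into $\varepsilon$, by increasing $j$ in the smooth case and decreasing $c$ in the analytic case.

To pass to exact solutions, write $Z=Y-h$, which obeys $Z'+iq\zeta vZ=-iq\zeta vh$. The quantity
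\begin{equation}
 {\cal E}=\left(|h|^2+|h'|^2/q^2\right)^{1/2}+\frac1q\int d|\mu|\,|Z|
\end{equation}
satisfies ${\cal E}'\le C{\cal E}$ for an exact solution. In the presence of the residuals it satisfies ${\cal E}'\le C({\cal E}+\varepsilon)$. By Gronwall's inequality, the exact solution with the same initial data as $(\hat h,\hat Y)$ stays within $O(\varepsilon)$ of it in this norm. We call this solution the pure wave.

Now let $(h,Y)$ be any exact solution for which $h$, $h'/q$, and $Y$ are initially bounded. Then $h=O(1)$ and $Z=O(q)$ throughout the interval. Consider the projection
\begin{equation}
 I=\frac{ia^2}2\left(\hat h^*h'-\hat h'^*h\right)+\frac{8\pi G}{q}\int d\mu\,(\xi\hat h)^*Z .
 \label{I}
\end{equation}
When we differentiate it, the coupling terms from the wave equation and from the Boltzmann equation cancel, leaving
\begin{equation}
 I'=-\frac i2r_1^*h+\frac{8\pi G}q\int d\mu\,r_2^*Z=O(\varepsilon).
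 \label{Iprime}
\end{equation}
For the pure wave, $I=W|h|^2+O(\varepsilon)$, where
\begin{equation}
 W=a^2\Re\Omega+\frac{8\pi G}q\int d\mu\,\zeta|\xi|^2=a^2q+O(1).
\end{equation}
Therefore
\begin{equation}
 W(u)|h(u)|^2={\rm const}+O(\varepsilon).
 \label{pure}
\end{equation}
For the general solution, dividing $|I|^2$ by the nearly constant quantity $W|\hat h|^2$ gives
\begin{equation}
 \frac1W\left|\frac{a^2}2(\Omega^*h+ih')+\frac{8\pi G}q\int d\mu\,\xi^*(Y-h)\right|^2={\rm const}+O(\varepsilon).
 \label{invariant}
\end{equation}
The functions $\Omega$, $\xi$, and $W$ are local in time. Equation~(\ref{invariant}) is thus an adiabatic invariant to all orders, and Eq.~(\ref{pure}) says that the amplitude of the wave does not depend on the intervening history. Landau damping by massive particles vanishes faster than any power of $1/\omega$. In the analytic case it is bounded by Eq.~(\ref{stretched}).

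The exponent $1/3$ also appears in lowest order perturbation theory. For exact solutions, the cancellation in Eq.~(\ref{Iprime}) shows that $N+(8\pi G/q)\int d\mu\,|Z|^2/\zeta$ is conserved. Take $a=1+a_1/(1+u^2/u_0^2)$ on the whole time axis, and solve Eqs.~(\ref{wave}) and (\ref{Y}) to first order in $a_1$ with $\sigma$ neglected. An incident wave of unit amplitude leaves behind a free-streaming perturbation of magnitude
\begin{equation}
 |Y_{\rm free}|=\pi|a_1z|\,qu_0\,e^{-qu_0(1-z)}\left(\frac2{1+z}+\frac{1-v^2}{1-z}\right).
\end{equation}
The fraction of the action absorbed is $(8\pi G/q^2)\int d\mu\,|Y_{\rm free}|^2/\zeta$. For a tail $f\propto e^{-p/T}$, the integral is dominated by $\zeta\simeq1$ and $p^3\simeq2qu_0m^2T$. Up to powers of $q$, it equals
\begin{equation}
 \exp\left[-\frac32\left(\frac{2qu_0m^2}{T^2}\right)^{1/3}\right].
\end{equation}
This suggests that Eq.~(\ref{stretched}) has the optimal power of $q$, although we have not proved a matching lower bound for the full equations.

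\section{Concluding remarks}

We have obtained the attenuation of short gravitational waves in an expanding universe through third order in the wavelength, Eq.~(\ref{main}). At second order only collisions have a cumulative effect. The Landau effect of radiation begins at third order, and its sign is that of $\rho+P$, with a positive sign meaning gain. For massive particles it is absent at every order. For the waves seen by ground based detectors, $H/\omega\sim10^{-21}$, so the cumulative collisionless change per Hubble time is at most of order $10^{-63}$, compared with the earlier estimate of $10^{-42}$. The conclusion of Ref.~\cite{BPP} that such waves are effectively undamped is thus strengthened.

Our results assume linear perturbations of a homogeneous and isotropic universe, and they describe collisions by a single collision time for each species. The wave must be inside the horizon from the initial time onward, so the damping of primordial waves at horizon entry \cite{Weinberg} is not affected. The error bounds are also not uniform as $m\to0$. We expect the crossover between the massless and massive laws to occur when $\omega(1-v)\sim H$ for typical particles.

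Finally, in an isotropic universe $8\pi G(\rho+P)\omega^2$ is the Ricci curvature $R_{\mu\nu}k^\mu k^\nu$ along the ray. The fact that spatial curvature enters Eq.~(\ref{new}) only through this combination suggests that the law has a covariant extension to inhomogeneous spacetimes. We leave that question open.

\end{document}
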